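\documentclass[aps,pre,onecolumn,amsfonts,amssymb,amsmath]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\kb}{k_{\mathrm{B}}}
\newcommand{\cq}{\chi_{q}}
\newcommand{\cv}{\chi_{v}}
\newcommand{\dcq}{\dot{\chi}_{q}}
\newcommand{\dcv}{\dot{\chi}_{v}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\title{Exact Fokker--Planck equation of the reduced Wigner function and the sharp temperature threshold for its validity as a diffusion.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article determines when the momentum-integrated Wigner function of a quantum Brownian particle evolves as a classical diffusion. The particle is prepared by a Gaussian position measurement on the correlated equilibrium state. For a harmonic potential, an exact Fokker--Planck equation is obtained for any bath, temperature and measurement resolution. For every bath, a Markov description of the position can last for all times only if the classical relaxation function is positive and its decay rate $\lambda$ satisfies $\hbar\lambda\le\pi\kb T$. The condition is also sufficient, at every resolution, for a class of overdamped oscillators that contains all Ohmic, Drude and finite Mori-chain models with real relaxation rates. Below $T_c=\hbar\lambda/\pi\kb$, the equation is a diffusion up to the only zero of the position correlation function, and no Markov process continues it. Finally, for baths with finite frequency moments, no anharmonic potential admits an exact Fokker--Planck equation for the position, even over a short time.
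\end{abstract}

\keywords{Quantum Brownian motion, Fokker--Planck equation, Markov property, fluctuation-dissipation theorem.}
\maketitle

%---------------------------
\section{Introduction.}
%---------------------------
Suppose that the position of a trapped particle, in equilibrium with a quantum heat bath, is measured with the result $q_0$. The probability of finding it later at $q$ is the reduced Wigner function $W(q,t|q_0)$. Can this function be generated by a classical diffusion in $q$ alone, with a drift and a noise that do not depend on the reading? One expects so at strong friction and high temperature. But how strong, how high, and for which potentials? These are the questions addressed here.

For the classical oscillator, Adelman and Garrison (AG) \cite{AG} constructed an exact Fokker--Planck equation (FPE) for the position, with time-dependent coefficients. In the quantum case, the equilibrium correlations were calculated by Grabert \textit{et al.} \cite{GWT}, and their low-temperature tails and zeros were discussed in Refs.~\cite{JIG,KohlerSols}. Schramm, Jung and Grabert (SJG) \cite{SJG} found a generalized FPE in the whole phase space. With the functional integral solution of Ref.~\cite{GSI}, Karrlein and Grabert \cite{KG} derived the exact phase-space equation for states prepared by position measurements. The distributions produced by Gaussian measurements are also known, from Ford and O'Connell \cite{FordOConnell} and from Magazz\`u \textit{et al.} \cite{MTH}.

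Closed equations for the position alone have been sought along two routes. The quantum Smoluchowski equation of Ankerhold \textit{et al.} \cite{APG,MaierAnkerhold} is an expansion at strong friction $\gamma$, which requires $\gamma/\omega_0^2\gg\hbar/\kb T,\,1/\gamma$ for a trap of frequency $\omega_0$. Colmenares \cite{C1} proposed an FPE for the Ohmic oscillator at any friction, and turned its classical limit into a first-order stochastic differential equation (SDE). In a numerical sequel \cite{C2}, he found a singular and partly negative diffusion coefficient in the underdamped regime only, and suggested using the SDE in the quantum case too. In both papers the drift is the classical one.

A separate line of work concerns the rate $\pi\kb T/\hbar$. Pappalardi \textit{et al.} \cite{PFK} showed that the fluctuation-dissipation theorem bounds the decay of the response by this rate, provided that a certain weighted integral of the correlation function does not vanish. Foini \textit{et al.} \cite{FKP} have argued that a bound of this kind, up to a prefactor, is needed for hydrodynamics to remain classical.

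The present work has three purposes. The first is to correct the FPE of Ref.~\cite{C1} and extend it to any bath; this is a short step from Refs.~\cite{AG,FordOConnell,MTH}. The second and main one is to decide when that equation is a true diffusion. For Ohmic friction, it is one at all times if and only if
\be
\gamma\ge2\omega_0\qquad\text{and}\qquad
\kb T\ge\frac{\hbar}{2\pi}\Big(\gamma-\sqrt{\gamma^2-4\omega_0^2}\Big),
\label{ohmic}
\ee
whatever the resolution of the measurement. When Eq.~(\ref{ohmic}) fails, so does every other Markov process in $q$. The corresponding threshold is proved for a whole class of baths with memory. The third purpose is to show that an exact FPE is peculiar to the harmonic potential.

The theory is developed in Sec.~\ref{theory}, and its scope is discussed in Sec.~\ref{remarks}. Two appendices supply the longer derivations.

%---------------------------
\section{General Theory.}\label{theory}
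%---------------------------
The FPE is derived first, followed by a criterion for it to represent a Markov process. The criterion leads to a bound valid for every bath, and then to the threshold temperature. Anharmonic potentials, the classical limit and the associated stochastic and operator equations come last.

\subsection{The FPE for an arbitrary bath.}\label{secFPE}

The particle and its bath have the Hamiltonian
\be
H=\frac{p^2}{2M}+V(q)+\sum_j\left[\frac{p_j^2}{2m_j}+\frac{m_j\omega_j^2}{2}(q_j-q)^2\right],
\label{H}
\ee
with friction kernel $\gamma(t)=M^{-1}\sum_jm_j\omega_j^2\cos\omega_jt$. Continuum limits are allowed, including the Ohmic one, $\gamma(t)=2\gamma\delta(t)$. Except in Sec.~\ref{secAnh}, the potential is $V=M\omega_0^2q^2/2$. (The $\omega_0^2$ of Ref.~\cite{C1} is $M\omega_0^2$ here.) The susceptibilities are defined by
\be
\ddot\chi_v+\int_0^t\!ds\,\gamma(t-s)\dcv(s)+\omega_0^2\cv=0,
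\qquad \dcq=-\omega_0^2\cv,
\label{sus}
\ee
with $\cv(0)=0$ and $\dcv(0)=\cq(0)=1$. They are extended to negative times so that $\cq$ is even and $\cv$ is odd.

Let $S(t)=\frac12\langle\{\hat q(t),\hat q(0)\}\rangle$ be the equilibrium correlation function and $S_0=S(0)$. Put
\be
\mu=\frac{\pi\kb T}{\hbar},\qquad
\alpha=\frac{\kb T}{M\omega_0^2},\qquad
\Phi(\omega)=\frac{\pi\omega}{2\mu}\coth\frac{\pi\omega}{2\mu}.
\ee
The normal-mode expansion and the fluctuation-dissipation theorem read \cite{GWT,GSI}
\be
\cq(t)=\int dm(\omega)\cos\omega t,\qquad
S(t)=\alpha\int dm(\omega)\,\Phi(\omega)\cos\omega t.
\label{FDT}
\ee
Here $m$ is a temperature-independent probability measure on $\omega>0$ with second moment $\omega_0^2$. Since $\Phi\le1+\pi\omega/2\mu$, the function $S$ is continuously differentiable and $\dot S(0)=0$, even for Ohmic friction.

A sharp position measurement would give the particle an infinite momentum spread. The Gibbs state of Eq.~(\ref{H}) is therefore subjected to a measurement of resolution $\epsilon>0$ \cite{FordOConnell,MTH},
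\be
\hat\rho\to\hat K\hat\rho\hat K,\qquad
\hat K=(2\pi\epsilon^2)^{-1/4}e^{-(\hat q-q_0)^2/4\epsilon^2}.
\label{meas}
\ee
Up to a constant, this multiplies $\langle q|\hat\rho|q'\rangle$ by $e^{-(\bar q-q_0)^2/2\epsilon^2}e^{-(q-q')^2/8\epsilon^2}$, where $\bar q=(q+q')/2$. The total Wigner function is thus multiplied by $e^{-(q-q_0)^2/2\epsilon^2}$ and convolved in the velocity $v=p/M$ with a Gaussian of variance
\be
\kappa=\frac{\hbar^2}{4M^2\epsilon^2}.
\ee

For a quadratic Hamiltonian, the equilibrium Wigner function is a Gaussian and the evolution follows the classical flow. The following c-number picture is then exact. Let $q_{\rm eq}(t)$ be a stationary Gaussian process with covariance $S$. The reading is $q_0=q_{\rm eq}(0)+\delta q$ and the later position is $q_{\rm eq}(t)+\cv(t)\,\delta v$, where $\delta q$ and $\delta v$ are independent centered Gaussians with variances $\epsilon^2$ and $\kappa$. Conditioning on $q_0$ gives
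\be
W(q,t|q_0)=\frac{e^{-(q-gq_0)^2/2\sigma}}{\sqrt{2\pi\sigma}},\qquad
g=\frac{S}{\Sigma},\qquad
\sigma=S_0+\kappa\cv^2-\frac{S^2}{\Sigma},
\label{gauss}
\ee
with $\Sigma=S_0+\epsilon^2$. As in AG \cite{AG}, this Gaussian solves
\be
\frac{\partial W}{\partial t}=-\Omega(t)\frac{\partial}{\partial q}\big[qW\big]+\frac12D(t)\frac{\partial^2W}{\partial q^2}
\label{FPE}
\ee
for every $q_0$ exactly when $\dot g=\Omega g$ and $\dot\sigma=2\Omega\sigma+D$. Therefore, wherever $S\neq0$,
\be
\Omega=\frac{\dot S}{S},\qquad
D=\frac{2}{S}\Big[-S_0\dot S+\kappa\,\cv X\Big],\qquad
X=\dcv S-\cv\dot S.
\label{coef}
\ee

The drift differs from the value $\dcq/\cq$ of Refs.~\cite{C1,C2}. To see why, multiply the Ohmic Langevin equation by $q(0)$ and insert the correlation of SJG \cite{SJG} between the noise and $q(0)$, which is Eq.~(3) of Ref.~\cite{C1}. For $t>0$, with $\nu_n=2n\mu$,
\be
\ddot S+\gamma\dot S+\omega_0^2S=-f(t),\qquad
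f(t)=\frac{2\gamma\kb T}{M}\sum_{n=1}^\infty\frac{\nu_ne^{-\nu_nt}}{\nu_n^2+\gamma\nu_n+\omega_0^2}>0.
\label{force}
\ee
Hence $S(t)=S_0\cq(t)-\int_0^tds\,\cv(t-s)f(s)$. Because the noise is correlated with the initial position, fixing that position gives the noise a nonzero mean. The classical drift omits this term.

\subsection{The Markov property.}\label{secMarkov}

Equation~(\ref{FPE}) is an identity, and it represents a diffusion only if its coefficients are finite and $D\ge0$. So that the negative results below do not depend on the form of the equation, a wider notion is used. The position is said to have a \emph{Markov description} on $[0,\tau)$ if, for all $0\le s<t<\tau$, there is a transition probability $P_{t,s}$, independent of $q_0$, such that
\be
W(q,t|q_0)\,dq=\int dq'\,P_{t,s}(dq|q')\,W(q',s|q_0)\quad\text{for all }q_0.
\label{markov}
\ee
This covers diffusions with nonlinear coefficients as well as jump processes. The independence of $q_0$ is essential, since otherwise Eq.~(\ref{markov}) could always be satisfied.

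A transition probability cannot increase the relative entropy of two distributions. This is a standard test for memory effects \cite{BLPV}. By Eq.~(\ref{gauss}), the relative entropy for two readings $q_0$ and $q_0'$ is $(q_0-q_0')^2g^2/2\sigma$, and
\be
\frac{g^2}{\sigma}=\frac{F}{\Sigma(\Sigma-F)},\qquad
F(t)=\frac{S^2(t)}{S_0+\kappa\cv^2(t)}\le S_0.
\label{F}
\ee
Thus $F$ must be nonincreasing. Conversely, suppose that it is, and let $c=g(t)/g(s)$, with $c=0$ if $g(s)=0$. Then $\sigma(t)-c^2\sigma(s)\ge0$. Multiplying $q'$ by $c$ and adding a centered Gaussian of that variance realizes Eq.~(\ref{markov}). This proves:

\medskip\noindent\textbf{Result 1.} \emph{For any bath, a Markov description exists on $[0,\tau)$ if and only if $F$ is nonincreasing there. In that case $S\ge0$ on $[0,\tau)$.}\medskip

The last statement holds because $F$ cannot leave the value zero once it has reached it. Moreover, $D=-(S_0+\kappa\cv^2)\dot F/F$. So, before the first zero of $S$, some Markov description exists precisely when Eq.~(\ref{FPE}) is one.

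\subsection{A bound valid for every bath.}\label{secBound}

The partial fractions of $\tanh x/x$ give $1/\Phi=(8\mu^2/\pi^2)\sum_{n\ge0}[\omega^2+(2n+1)^2\mu^2]^{-1}$. Equation~(\ref{FDT}) then takes the known time-domain form \cite{PottierMauger,PFK,FKP}
\be
\alpha\,\cq(t)=\int_{-\infty}^\infty\!ds\,k(t-s)S(s),\qquad
k(t)=\frac{4\mu}{\pi^2}\sum_{n=0}^\infty\frac{e^{-(2n+1)\mu|t|}}{2n+1}.
\ee
If a Markov description exists for all times, then $S\ge0$ by Result~1. Keeping only the term $n=0$,
\be
\cq(t)\ge e^{-\mu t}\,\frac{4\mu}{\pi^2\alpha}\int_{-\infty}^\infty\!ds\,e^{-\mu|s|}S(s),\qquad t\ge0,
\ee
and the integral is strictly positive. Consequently:

\medskip\noindent\textbf{Result 2.} \emph{For any bath and any resolution, a Markov description on $[0,\infty)$ requires $\cq>0$ and}
\be
\lambda\equiv\limsup_{t\to\infty}\Big[-\frac1t\ln\cq(t)\Big]\le\frac{\pi\kb T}{\hbar}.
\label{bound}
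\ee

The mechanism is that of Ref.~\cite{PFK}. What is added here is that the Markov property forces the relevant integral to be nonzero, so that this need not be assumed.

\subsection{The threshold temperature.}\label{secThr}

The converse of Result~2 requires control of $S$, $\dot S$ and $X$ at all times. The oscillator will be called \emph{overdamped} if its classical response has two properties:
\begin{itemize}
\item[(i)] $\cv>0$ for $t>0$, and $r_v=-\dcv/\cv$ is nondecreasing there;
\item[(ii)] $\dcv$ is nonincreasing between $t=0$ and its first zero $t_m$.
\end{itemize}
By Eq.~(\ref{sus}), property (ii) is automatic if $\gamma(t)\ge0$. Examples are given in Sec.~\ref{secEx}.

Under (i), $\cq$ decreases for $t>0$. Its limit is zero, because its time average vanishes by Eq.~(\ref{FDT}). Hence $\cq(t)=\omega_0^2\int_t^\infty ds\,\cv(s)>0$. Being log-concave and integrable, $\cv$ also tends to zero, so $t_m$ is finite, and $\dcv\le0$ for $t\ge t_m$. The classical drift rate $r_q=-\dcq/\cq$ obeys
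\be
\frac1{r_q(t)}=\int_0^\infty\!du\,\frac{\cv(t+u)}{\cv(t)}
=\int_0^\infty\!du\,\exp\Big[-\!\int_t^{t+u}\!ds\,r_v(s)\Big],\qquad t>0.
\ee
It is therefore nondecreasing, and its limit is $\lambda$. Since $r_q$ is odd and continuous, $\ln\cq$ is concave on the whole real line.

Next, the expansion $\Phi=1+2\sum_{n\ge1}\omega^2/(\omega^2+\nu_n^2)$ and the sum $2\sum_{n\ge1}\nu_ne^{-\nu_ns}=\mu/\sinh^2\mu s$ give
\be
\Phi(\omega)=1+\mu\int_0^\infty\!ds\,\frac{1-\cos\omega s}{\sinh^2\mu s},
\qquad|\mathrm{Im}\,\omega|<2\mu.
\label{levy}
\ee
Thus the operator
\be
(\Q h)(t)=h(t)+\frac\mu2\int_0^\infty\!ds\,\frac{2h(t)-h(t+s)-h(t-s)}{\sinh^2\mu s}
\label{Q}
\ee
multiplies $\cos\omega t$ and $\sin\omega t$ by $\Phi(\omega)$, and Eq.~(\ref{FDT}) becomes
\be
S=\alpha\,\Q\cq,\qquad \dot S=-\alpha\,\omega_0^2\,\Q\cv.
\label{SQ}
\ee
The integrals may be exchanged because $\int dm\,(1+\omega)\Phi<\infty$. The kernel in Eq.~(\ref{Q}) is positive, and this carries classical inequalities over to the quantum functions in three steps.

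\emph{Step 1: the sign of $S$.} Fix $t>0$ and let $r=r_q(t)$. The concavity of $\ln\cq$ gives $\cq(t\pm s)\le\cq(t)e^{\mp rs}$. Hence
\[
2\cq(t)-\cq(t+s)-\cq(t-s)\ge2\cq(t)\,(1-\cosh rs),
\]
with strict inequality for large $s$. If $r<2\mu$, Eq.~(\ref{levy}) at $\omega=ir$ yields $S(t)>\alpha\cq(t)\Phi(ir)$, that is,
\be
S(t)>\frac{\hbar}{2M}\,\cv(t)\cot\frac{\pi r_q(t)}{2\mu}.
\label{lower}
\ee
In particular, $S(t)>0$ as long as $r_q(t)\le\mu$.

\emph{Step 2: the sign of $X$.} Fix $t>0$ and define $h(s)=\omega_0^2\cv(s)-r_v(t)\cq(s)$. By Eq.~(\ref{SQ}), $X(t)=\alpha\cv(t)(\Q h)(t)$. For $s>0$,
\[
\frac{dh}{ds}=\omega_0^2\,\cv(s)\,[r_v(t)-r_v(s)],\qquad
h(-s)=h(s)-2\omega_0^2\cv(s)<h(s).
\]
By (i), $h$ attains its maximum over the real line at $s=t$, and $h(t)\ge h(\infty)=0$. The integrand of Eq.~(\ref{Q}) is then nonnegative, and it is positive for $s>t$. Therefore, at every temperature,
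\be
X(t)>0.
\label{X}
\ee
Equivalently, $S/\cv$ is strictly decreasing. So $S$ has at most one zero $t_*>0$. If it has none, set $t_*=\infty$.

\emph{Step 3: the sign of $\dot S$.} For finite $t$ with $t_m\le t\le t_*$, one has $\dcv\le0$ and $S\ge0$. Then $\cv\dot S=\dcv S-X<0$. For $0<t<t_m$, the even function $\dcv$ is at least $\dcv(t)$ on $[-t,t]$ and at most $\dcv(t)$ elsewhere. Among all intervals of length $2t$, its integral is thus largest on $[-t,t]$:
\[
\cv(t+s)+\cv(t-s)=\int_{s-t}^{s+t}\!du\,\dcv(u)\le\int_{-t}^{t}\!du\,\dcv(u)=2\cv(t).
\]
Hence $\Q\cv(t)\ge\cv(t)>0$, and again $\dot S<0$.

Steps 2 and 3 show that the two terms of $D$ in Eq.~(\ref{coef}) are separately positive on $(0,t_*)$. If $t_*$ is finite, then $\dot S(t_*)<0$, so $S$ changes sign and Result~1 forbids any continuation. If $\lambda\le\mu$, Step~1 gives $t_*=\infty$. If $\lambda>\mu$, Result~2 excludes $t_*=\infty$. This establishes the main result:

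\medskip\noindent\textbf{Result 3.} \emph{Let the oscillator be overdamped. For every $T>0$ and every resolution $\epsilon$, Eq.~(\ref{FPE}) is a diffusion with $\Omega<0$ and $D>0$ on $(0,t_*)$, and no Markov description exists on any interval $[0,\tau)$ with $\tau>t_*$. The lifetime $t_*$ does not depend on $\epsilon$. It is infinite if and only if}
\be
T\ge T_c=\frac{\hbar\lambda}{\pi\kb}.
\label{Tc}
\ee
\emph{Below $T_c$ it satisfies $r_q(t_*)>\pi\kb T/\hbar$.}\medskip

The constant $\pi$ in Eq.~(\ref{bound}) is therefore optimal. As a by-product, $X$ is the denominator of the coefficients in the exact phase-space equation of Karrlein and Grabert \cite{KG}. By Eq.~(\ref{X}), it never vanishes for an overdamped oscillator. The singularity at $t_*$ arises only when the momentum is eliminated.

\subsection{Ohmic, Drude and Mori-chain baths.}\label{secEx}

For Ohmic friction with $\gamma\ge2\omega_0$, let $\zeta=(\gamma^2-4\omega_0^2)^{1/2}$. Then, with the obvious limits at $\zeta=0$,
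\be
\cv=\frac2\zeta e^{-\gamma t/2}\sinh\frac{\zeta t}2,\qquad
r_v=\frac\gamma2-\frac\zeta2\coth\frac{\zeta t}2,\qquad
r_q=\frac{2\omega_0^2}{\gamma+\zeta\coth(\zeta t/2)}.
\label{ohmchi}
\ee
Properties (i) and (ii) hold, with $\lambda=(\gamma-\zeta)/2$. For $\gamma<2\omega_0$, $\cq$ changes sign and Result~2 applies. This proves Eq.~(\ref{ohmic}).

The threshold agrees with the known Matsubara series for $S$ \cite{GWT,KG}, in which $e^{-\lambda t}$ has an amplitude proportional to $\cot(\hbar\lambda/2\kb T)$. That amplitude changes sign at $T_c$, although by itself it does not fix the sign of $D$ at finite times. At strong friction, Eq.~(\ref{Tc}) becomes $\hbar/\kb T\le\pi\gamma/\omega_0^2$ to leading order. This is a sharp counterpart of the time-scale separation assumed in Ref.~\cite{APG}. Below $T_c$, the coefficient $D$ diverges at $t_*$ and is negative just afterwards. Negative diffusion is thus not confined to the underdamped regime in which Ref.~\cite{C2} found it.

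The lifetime can be identified in that regime too. Equation~(\ref{force}) implies
\be
\frac{d}{dt}\big(e^{\gamma t}X\big)=e^{\gamma t}\cv f,\qquad
\frac{d}{dt}\big(e^{\gamma t}\dot S\big)=-e^{\gamma t}\big(\omega_0^2S+f\big),
\ee
with $X(0)=S_0$ and $\dot S(0)=0$. Let $t_1=2\pi/|\zeta|$ be the first positive zero of $\cv$. The first identity gives $X>0$ on $[0,t_1]$. Since $X(t_1)=\dcv(t_1)S(t_1)$ and $\dcv(t_1)<0$, the function $S$ has a first zero $t_*<t_1$. The second identity gives $\dot S<0$ on $(0,t_*]$. So, for every Ohmic friction, temperature and resolution, the FPE is a diffusion exactly up to the first zero of $S$.

Memory is introduced by a finite Mori chain \cite{Mori}. Its Laplace-transformed kernel $\tilde\gamma(z)$ is obtained from a positive constant by finitely many steps $\tilde\gamma\to\Delta/(z+\tilde\gamma)$, each with its own $\Delta>0$. Appendix~\ref{appA} shows that if all poles of $\tilde\chi_v(z)$ are real, then (i) and (ii) hold and $\lambda$ is the smallest relaxation rate. Result~3 applies to all these baths.

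A single step gives the Drude bath, $\tilde\gamma=\gamma\omega_D/(z+\omega_D)$. Its rates are defined by
\be
(z+\omega_D)(z^2+\omega_0^2)+\gamma\omega_Dz=\prod_{j=1}^3(z+\lambda_j).
\label{cubic}
\ee
Suppose that two of them are complex, $\lambda_{2,3}=\lambda'\pm i\lambda''$. The coefficient of $z^2$ gives $\omega_D=\lambda_1+2\lambda'$, and the value at $z=-\omega_D$ gives $\gamma\omega_D^2=2\lambda'[(\omega_D-\lambda')^2+\lambda''^2]$. If $\lambda'\ge\lambda_1$, then $y=\lambda'/\omega_D$ lies in $[1/3,1/2)$, and $\gamma/\omega_D>2y(1-y)^2>1/4$. Hence, for $\omega_D\ge4\gamma$, a complex pair is always the slowest mode, and it makes $\cq$ change sign.

The Drude problem is thereby settled for all $\omega_D\ge4\gamma$. A Markov description exists for all times if and only if the three $\lambda_j$ are real and $\pi\kb T\ge\hbar\min_j\lambda_j$.

\subsection{Anharmonic potentials.}\label{secAnh}

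Now let $V$ be any smooth confining potential, and keep the preparation (\ref{meas}). The bath is required to have finite moments $\sum_jm_j\omega_j^k$ for $k\ge2$, as is the case for a finite bath or an exponential cutoff. The Gibbs state is assumed regular in the sense needed for short-time expansions: the moments of its Wigner function at fixed $q$ are finite and smooth, and averages may be differentiated six times at $t=0$ through the Heisenberg equation.

Suppose that, for one value of $\epsilon$ and all $q_0$, the function $W(q,t|q_0)$ obeys
\be
\frac{\partial W}{\partial t}=-\frac{\partial}{\partial q}\big[u(q,t)W\big]+\frac12\frac{\partial^2}{\partial q^2}\big[D(q,t)W\big]
\label{genFPE}
\ee
on some interval $[0,\tau)$, where $u$ and $D\ge0$ are smooth and independent of $q_0$. Let $\theta(q)$ be the mean square velocity at position $q$ just after the measurement, computed with the Wigner function. Appendix~\ref{appB} compares the second, fourth and sixth time derivatives of Eq.~(\ref{genFPE}) with those of the quantum evolution. They give, respectively,
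\be
\theta(q)\ge0,\qquad
\theta'(q)=-\frac{\epsilon^2}{6M}V'''(q),\qquad
V^{(5)}(q)=0.
\label{rigid}
\ee
By the last relation, $V$ is a polynomial of degree at most four. By the first two, $V''$ is bounded above. A confining quartic violates this, and a cubic is not confining. Therefore:

\medskip\noindent\textbf{Result 4.} \emph{Under the stated regularity, an exact FPE of the form (\ref{genFPE}) exists on some initial time interval only if $V$ is a quadratic polynomial. This holds at every temperature, coupling strength and resolution.}

\subsection{The classical limit.}

As $\hbar\to0$ at fixed $\epsilon$, one has $\kappa\to0$ and $S\to\alpha\cq$. Equation~(\ref{coef}) reduces to
\be
\Omega_{\rm cl}=-r_q(t),\qquad D_{\rm cl}=\frac{2\kb T}{M\omega_0^2}\,r_q(t).
\ee
These are the coefficients of AG \cite{AG}. With Eq.~(\ref{ohmchi}), they give $D_{\rm cl}=(4\kb T/M)/[\gamma+\zeta\coth(\zeta t/2)]$, in agreement with Refs.~\cite{C1,C2}. At the same time $T_c\to0$, so the finite lifetime of the overdamped FPE is a purely quantum effect.

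\subsection{Alternate pictures of the quantum dynamics.}

Wherever $D\ge0$, Eq.~(\ref{FPE}) is the FPE of the It\^o equation
\be
dq=\Omega(t)\,q\,dt+\sqrt{D(t)}\,dB(t),
\label{SDE}
\ee
where $B$ is a Wiener process. For an overdamped oscillator at $T\ge T_c$, this first-order SDE with real white noise reproduces the exact quantum position distribution at all times. It is the quantum extension of the classical SDE of Ref.~\cite{C1}. By linearity, it also applies to any mixture of readings, Gaussian or not.

An operator equation with the same position statistics is
\be
\frac{\partial\hat\rho}{\partial t}=-\frac{i\Omega}{2\hbar}\big[\{\hat q,\hat p\},\hat\rho\big]-\frac{D}{2\hbar^2}\big[\hat p,[\hat p,\hat\rho]\big],
\label{QME}
\ee
which has Lindblad form when $D\ge0$. Its Wigner transform is Eq.~(\ref{FPE}) with the additional term $\Omega\,\partial_p(pW)$, which drops out on integration over $p$. This term is absent from the master equation of Ref.~\cite{C1}, but it is needed. Without it, a minimum-uncertainty packet of variance larger than $D/2|\Omega|$ would narrow at fixed momentum spread and violate the uncertainty relation. Equation~(\ref{QME}) makes no claim about the true momentum statistics, for which the equation of Ref.~\cite{KG} must be used.

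%---------------------------
\section{Concluding remarks.}\label{remarks}
%---------------------------
For Ohmic friction, and for Drude friction with $\omega_D\ge4\gamma$, the question of when the oscillator's position follows a diffusion at all times has a complete answer. The relaxation rates must be real, and the slowest must not exceed $\pi\kb T/\hbar$. The fast rates play no role, and neither does the back-action of the measurement. A strongly damped particle can therefore be far from classical, with $\hbar\gamma\gg\kb T$, and still obey Eq.~(\ref{SDE}) exactly.

Three limits of these results should be noted. First, the Markov description concerns the distribution of the position after one measurement. It does not cover sequences of measurements \cite{FordOConnell,MTH}. Second, for a bath that satisfies Result~2 but violates (i) or (ii), the exact criterion is Result~1, and no closed formula for a threshold is claimed. Third, Result~4 uses finite bath moments, so it does not cover anharmonic potentials with strictly Ohmic or Drude friction. Nor does it exclude approximate equations such as the quantum Smoluchowski equation.

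The threshold has a simple signature. By Eq.~(\ref{gauss}), the mean position of an overdamped oscillator after a measurement is proportional to $S(t)$. For $T\ge T_c$ it returns monotonically to the center of the trap, whereas for $T<T_c$ it crosses the center exactly once.

\appendix
%---------------------------
\section{Derivation of properties (i) and (ii) for real rates.}\label{appA}
%---------------------------
Write $\tilde\gamma=U/Z$ with coprime polynomials $U$ and $Z$. A step of the chain replaces $(U,Z)$ by $(\Delta Z,\,zZ+U)$. On the imaginary axis, it multiplies $\mathrm{Re}\,\tilde\gamma$ by $\Delta|Z|^2/|zZ+U|^2$. By induction, $\mathrm{Re}\,\tilde\gamma(i\omega)\propto|Z(i\omega)|^{-2}$. Now $\tilde\chi_v=Z/P$, where $P=(z^2+\omega_0^2)Z+zU$ has positive coefficients and degree $N\ge2$. If its zeros $-\lambda_j$ are real, then $\lambda_j>0$ and
\be
\frac{dm}{d\omega}=\frac{2\omega_0^2}{\pi}\,\mathrm{Re}\,\tilde\gamma(i\omega)\,|\tilde\chi_v(i\omega)|^2
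\propto\prod_{j=1}^N\frac1{\omega^2+\lambda_j^2}.
\ee
Thus $\cq$ is proportional to the convolution of the $N$ functions $e^{-\lambda_j|t|}$, and $\lambda=\min_j\lambda_j$. Up to a positive factor, $\cv$ is the Ohmic response with rates $\lambda_1,\lambda_2$, convolved with $e^{-\lambda_j|t|}$ for $j\ge3$. The Ohmic response satisfies (i) and (ii). It remains to show that convolution with $e^{-\ell|t|}$, $\ell>0$, preserves them.

Positivity is preserved because $\cv$ is odd. For $t>0$, the convolution equals $\int_0^\infty ds\,[e^{-\ell|t-s|}-e^{-\ell(t+s)}]\cv(s)>0$.

Call a bounded continuous function $h$ \emph{simple} if the set where $h>0$ is an interval, possibly empty. For $t>0$, the function $\dcv+c\cv$ takes the values $\cv(t)[\pm c-r_v(t)]$ at $\pm t$, and it is positive at the origin. So $r_v$ is nondecreasing if and only if $\dcv+c\cv$ is simple for every real $c$. Given (i), property (ii) holds if and only if the even function $\dcv-c$ is simple for every $c\ge0$.

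It is therefore enough to show that the convolution preserves simplicity. This is an elementary case of the variation-diminishing property \cite{Karlin}. Up to a factor, $e^{-\ell|t|}$ is the convolution of a one-sided exponential with its mirror image, so it suffices to consider
\[
\bar h(t)=e^{-\ell t}\int_{-\infty}^tds\,e^{\ell s}h(s).
\]
If $\bar h$ is not simple, there are $s_1<s_2<s_3$ with $\bar h(s_1)>0$, $\bar h(s_2)\le0$ and $\bar h(s_3)>0$. Then $h$ is positive somewhere before $s_1$, negative somewhere in $(s_1,s_2)$ and positive somewhere in $(s_2,s_3)$. Hence $h$ is not simple either, which completes the proof.

%---------------------------
\section{Derivation of Eq.~(\ref{rigid}).}\label{appB}
%---------------------------
Weyl symbols evolve under the Moyal generator
\be
\LL=v\,\partial_q+a\,\partial_v+\frac{c_3}{3!}\partial_v^3+\frac{c_5}{5!}\partial_v^5+\dots+\LL_B,
\qquad c_3=\frac{\hbar^2V'''}{4M^3},\qquad c_5=-\frac{\hbar^4V^{(5)}}{16M^5}.
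\ee
Here $a=-M^{-1}\partial H/\partial q$ depends only on positions, and $\LL_B$ differentiates only bath variables. The series terminates on polynomials in $v$.

For a smooth function $\phi(q)$ of compact support, write $\LL^n\phi=\sum_kC_{n,k}\phi^{(k)}$. Then $C_{n+1,k}=vC_{n,k-1}+\LL C_{n,k}$. Induction with Pascal's rule gives, for $n\le6$,
\be
C_{n,n}=v^n,\qquad
C_{n,n-1}=\binom n2av^{n-2}+\binom n4c_3v^{n-4}+\binom n6c_5v^{n-6}.
\label{C}
\ee

Let $w(q)>0$ be the equilibrium position density. Denote by $\langle\cdot\rangle_0$ the average at fixed $q$ over the total equilibrium Wigner function. Denote by $\langle\cdot\rangle$ the same average after the substitution $v\to v+\delta v$, with $\delta v$ Gaussian of variance $\kappa$. Put
\[
b=\langle a\rangle_0,\qquad\theta_0=\langle v^2\rangle_0,\qquad\theta=\theta_0+\kappa,\qquad\MM_n\phi=\langle\LL^n\phi\rangle.
\]
The description of the measurement given below Eq.~(\ref{meas}) holds for any $V$. The $n$th time derivative of $\int dq\,W\phi$ at $t=0$ is therefore $\int dq\,W(q,0|q_0)\MM_n\phi$. Time reversal gives $\MM_1=0$, while $\MM_2=\theta\,\partial_q^2+b\,\partial_q$.

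Equation~(\ref{genFPE}) gives the same derivative with $\MM_n\phi$ replaced by $(\partial_t+L)^n\phi|_{t=0}$, where $L=u\,\partial_q+\frac12D\,\partial_q^2$. Since $W(q,0|q_0)\propto w(q)e^{-(q-q_0)^2/2\epsilon^2}$ and Gaussian convolution is injective, the two differential operators coincide.

Let $L_j=\partial_t^jL|_{t=0}$. The case $n=1$ gives $L_0=0$, and $n=2$ gives $L_1=\MM_2$. Hence $D(q,0)=0$ and $\theta=\frac12\partial_tD(q,0)\ge0$, which is the first relation in Eq.~(\ref{rigid}). Furthermore, $\MM_4=3L_1^2+L_3$, and $\MM_6-15L_1^3$ is a sum of products of at most two of the $L_j$. So $\MM_4-3\MM_2^2$ has order at most two, and $\MM_6-15\MM_2^3$ has order at most four. Direct multiplication gives
\[
\MM_2^2=\theta^2\partial_q^4+2\theta(b+\theta')\partial_q^3+\dots,\qquad
\MM_2^3=\theta^3\partial_q^6+3\theta^2(b+2\theta')\partial_q^5+\dots
\]
Comparison with Eq.~(\ref{C}) at leading order gives $\langle v^4\rangle=3\theta^2$ and $\langle v^6\rangle=15\theta^3$. As $\delta v$ is Gaussian, this means $\langle v^4\rangle_0=3\theta_0^2$ and $\langle v^6\rangle_0=15\theta_0^3$. At the next order,
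\begin{align}
6\langle av^2\rangle+c_3&=6\theta(b+\theta'),\label{B4}\\
15\langle av^4\rangle+15c_3\theta+c_5&=45\theta^2(b+2\theta').\label{B6}
\end{align}

The mixed moments follow from the stationarity of the Gibbs state. The equilibrium average of $\LL(v^j\phi)$ vanishes for every $\phi$, so $(w\langle v^{j+1}\rangle_0)'=w\langle\LL v^j\rangle_0$. For $j=1$ this reads $(w\theta_0)'=wb$. Using this and $\theta_0'=\theta'$, the cases $j=3$ and $j=5$ give
\[
\langle av^2\rangle_0=\theta_0b+\theta_0\theta'-\frac{c_3}3,\qquad
\langle av^4\rangle_0=3\theta_0^2b+6\theta_0^2\theta'-2c_3\theta_0-\frac{c_5}5.
\]
Including the kick $\delta v$,
\begin{align*}
\langle av^2\rangle&=\langle av^2\rangle_0+\kappa b=\theta b+\theta_0\theta'-\frac{c_3}3,\\
\langle av^4\rangle&=\langle av^4\rangle_0+6\kappa\langle av^2\rangle_0+3\kappa^2b
=3\theta^2b+6\theta\theta_0\theta'-2c_3\theta-\frac{c_5}5.
\end{align*}
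Substitution into Eqs.~(\ref{B4}) and (\ref{B6}) leaves
\be
c_3+6\kappa\theta'=0,\qquad 15\,\theta\,(c_3+6\kappa\theta')+2c_5=0.
\ee
With $\kappa=\hbar^2/4M^2\epsilon^2$, these are the second and third relations in Eq.~(\ref{rigid}).

\end{document}
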